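\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\We}{\mathcal{W}}
\newcommand{\topic}[1]{\vspace{.5cm}\noindent{\em #1}\vspace{.3cm}\par}
\newcommand{\result}[2]{\par\medskip\noindent{\bf (#1)} {\itshape #2}\par\medskip}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE\bf Phases and Vacua of Membrane\\[.2cm] Linear Sigma Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{quotation}
\noindent{\bf Abstract}. The N=2 gauged linear sigma model on the worldvolume of a membrane admits a Chern-Simons term. Aldabe argued from two $U(1)$ examples that this term makes the phase transitions of the model smooth. We treat abelian models of any rank, with arbitrary charges and levels and with a quasihomogeneous superpotential. We determine which levels give smooth transitions. We show that the semiclassical vacua of every phase, geometric or not, add up to the same Witten index, and we compute it as an explicit combination of mixed volumes. The count requires vacua which have no counterpart in the string. As one consequence, $\C^3$ and the resolved conifold are the only smooth toric Calabi-Yau threefolds which can be the whole vacuum space of their linear sigma model. For vanishing superpotential we also obtain the index of nonabelian models with matter in any representation, provided real masses and Fayet-Iliopoulos terms can make the abelianized vacuum space compact. It is an alternating average of mixed volumes over the Weyl group.
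\end{quotation}
\end{titlepage}

\section{Introduction}

The gauged linear sigma model joins the geometric and nongeometric phases of a string by paths on which no flat direction opens up \cite{W2}. These paths use the theta angle. M-theory has no such parameter, and its transitions are sharp \cite{W1}. Aldabe \cite{A} studied the three dimensional version of the model as a description of a membrane, and proposed that the Chern-Simons level takes over the role of the theta angle. His examples were the conifold flop and the passage from the quintic to its Landau-Ginzburg orbifold.

We take up three questions raised by this proposal. Which levels make the transitions of a general model smooth? How many vacua are carried from one phase to the next? What is this number when the gauge group is nonabelian?

\topic{Phases}

The test used in \cite{W2,A} is whether the scalar $\sigma$ of the vector multiplet can go to infinity at zero energy. The potential of \cite{A} must be amended before the test is applied. Supersymmetry pairs the Chern-Simons term with $\sigma D$ and not with $\sigma^2$, and massive fermions shift the level \cite{AHISS,DT}. With these effects included, Intriligator and Seiberg analyzed all $U(1)$ models without superpotential \cite{IS}. Models of higher rank, at levels chosen for mirror symmetry, appear in \cite{DT,AHKT}.

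We give a necessary and sufficient condition for smoothness in any abelian model. It holds away from finitely many determinantal hypersurfaces in the space of levels. We also find that every phase boundary either has a flat direction for $\sigma$ or has vacua with $\sigma\ne0$ next to it.

\topic{Counting Vacua}

There is a general holomorphy argument that the Witten index cannot depend on the phase \cite{IS}. It does not give the value of the index, nor show that the semiclassical vacua account for it. Both points were settled for $U(1)$ in \cite{IS}, and the twisted index of $U(1)$ models was interpreted in the same terms in \cite{BFKX}. Gu, Pei and Zhang \cite{GPZ} included a superpotential in examples, among them hypersurfaces of low degree in projective space. They observed that a Landau-Ginzburg orbifold has different indices in two and three dimensions.

We settle both points for any rank and at every level. Without a superpotential the index is the mixed volume of a collection of triangles and segments, equation (\ref{mv}). A superpotential subtracts the indices of certain subgroups, with coefficients which do not depend on the level, equation (\ref{main}).

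\topic{Nonabelian Gauge Groups}

For a simple gauge group, \cite{IS} gives the index as that of a pure Chern-Simons theory at a shifted level, and notes in the $U(1)$ case that chiral matter requires a modification at small level. Closset and Khlaif computed the index of $U(N)$ with fundamentals and antifundamentals \cite{CK2}, and gave a Gr\"obner basis algorithm which treats unitary theories one at a time \cite{CK1}. We know of no formula for general chiral matter at small level.

Equation (\ref{weyl}) is such a formula. It reduces to that of \cite{IS} under an explicit inequality on the level, and we give a family in which the two differ once the inequality fails.

\topic{Summary and Outline}

Our physical inputs are the standard ones: the one-loop vacuum equations, the rules for counting the states in each vacuum, and the Bethe equations of the theory on a circle. From these we derive statements (A) to (F). The main mathematical tools are theorems of Bernstein \cite{B} and of Huber and Sturmfels \cite{HS}. The statements concern the worldvolume gauge theory. We do not prove a spectral gap, we make no claim about the identification of the level with an M-theory axion proposed in \cite{A}, and we do not treat nonabelian models with a superpotential.

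Section 2 sets up the model and defines the count of vacua. Section 3 finds the smooth levels and computes the index when there is no superpotential. Section 4 adds the superpotential and compares geometric with nongeometric phases. Section 5 relates the count to the exact vacuum equations on a circle. Section 6 uses this relation to treat nonabelian groups.

\section{Phases of N=2 Membranes}

The gauge group is $T=U(1)^r$, with Lie algebra $\ttt=\R^r$ and flux lattice $\Lambda=\Z^r$. The chiral fields $\phi_1,\dots,\phi_N$ have charges $Q_i\in\Lambda^*$. The superpotential $W$ is a gauge invariant polynomial without constant or linear terms. It has positive charge under an R-symmetry which gives the $\phi_i$ nonnegative charges. We allow real masses $m_i$ which preserve $W$, so that $\sum a_im_i=0$ for every monomial $\prod\phi_i^{a_i}$ in $W$. The Fayet-Iliopoulos parameter is $\xi\in\ttt^*$. The level is a symmetric matrix $K$ such that
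\begin{equation}
\kappa=K+\tfrac12\sum_iQ_iQ_i^T
\end{equation}
is integral. Our $\sigma,\xi,K$ correspond to $S,r,m$ in \cite{A}.

Write $t_i=|\phi_i|^2$ and $M_i=Q_i\cdot\sigma+m_i$. The one-loop vacuum equations are \cite{AHISS,DT,IS}
\begin{gather}
\sum_it_iQ_i=F(\sigma),\qquad M_i\phi_i=0,\qquad dW=0,\label{vac}\\
F(\sigma)=\xi+K\sigma+\tfrac12\sum_iQ_i|M_i| .\label{F}
\end{gather}
The effective level at $\sigma$ is
\begin{equation}
K_\sigma=K+\tfrac12\sum_i{\rm sgn}(M_i)\,Q_iQ_i^T .
\end{equation}

We recall the case $r=1$, $K=k$, $W=0$ from \cite{IS}. Put $k_c=\frac12\sum Q_i|Q_i|$. The level tends to $k\pm k_c$ as $\sigma\to\pm\infty$, and a noncompact Coulomb branch occurs precisely when one of these two numbers vanishes. The index is
\begin{equation}
I_0=\max(|k|,|k_c|)+\tfrac12\sum_iQ_i^2 .\label{rank1}
\end{equation}

For general $r$ we sort the fields by their support $S=\{i:\phi_i\ne0\}$. The charges $Q_i$, $i\in S$, span a subspace $L_S$ and generate a closed cone $C_S$, with relative interior $C_S^\circ$. The unbroken group $H_S\subset T$ has Lie algebra $\hh_S=L_S^\perp$, identity component $H_S^0$, and $d_S$ connected components. The orbits of $T_\C$ with support $S$ form a complex torus $O_S$ of dimension $|S|-\dim L_S$. The moment map $\sum t_iQ_i$ takes each of these orbits onto $C_S^\circ$, with single $T$-orbits as fibres, and takes its closure onto $C_S$ \cite{CLS}.

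Let $E_S$ be the affine space where $M_i=0$ for all $i\in S$. We call $\sigma$ an {\em $S$-solution} if $\sigma\in E_S$ and $F(\sigma)\in C_S^\circ$. These are the values of $\sigma$ at which the first two equations in (\ref{vac}) can be solved with support $S$.

Fix the masses. The signs of the $M_j$ cut $E_S$ into finitely many relatively open polyhedra, on each of which $F$ is affine with linear part $K_\sigma$. The $\xi$ for which $F(\sigma)\in C_S$ can be solved in a given polyhedron form the image of (polyhedron)$\times C_S$ under an affine map, and $\dim E_S+\dim C_S=r$. We discard the images of dimension less than $r$, together with those coming from the boundary of $C_S$, and call the remaining $\xi$ generic. For generic $\xi$, every $\sigma\in E_S$ with $F(\sigma)\in C_S$ has three properties:
\begin{enumerate}
\item[(i)] $M_j(\sigma)=0$ only if $Q_j\in L_S$;
\item[(ii)] the form $K_\sigma$ is nondegenerate on $\hh_S$;
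\item[(iii)] $F(\sigma)\in C_S^\circ$.
\end{enumerate}
In particular there are finitely many $S$-solutions.

By (i), all the supports which occur at a given $\sigma$ have the same $\hh_S$. The light fields at $\sigma$ are therefore a Chern-Simons theory for $H_S^0$ and a Landau-Ginzburg model on the toric orbifold $Y$ made of the corresponding $O_S$. On a spatial torus the former has $|\det K_\sigma|_{\hh_S}|$ states, the determinant being taken in a basis of $\Lambda\cap\hh_S$. The latter has index $\chi(Y)-\chi(W^{-1}(1))$ when $Y$ is a manifold. In an orbifold, a point with isotropy group of order $d$ is weighted by $d^3/d=d^2$, from the sum over holonomies on the three-torus. The two factors multiply. These are the rules used in \cite{IS,GPZ,CK2}. We accordingly define
\begin{gather}
I=\sum_S\big(\chi(O_S)-b_S\big)\,\nu_S,\qquad b_S=\chi\big(\{W=1\}\subset O_S\big),\label{index}\\
\nu_S=d_S^2\sum_{S\text{-solutions}}\big|\det K_\sigma|_{\hh_S}\big| .
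\end{gather}
Empty determinants are equal to one. When the vacuum space is compact, $I$ is the semiclassical Witten index. A smooth complete intersection $X$ at $\sigma=0$ contributes $\chi(X)$. The individual terms of (\ref{index}) jump as $\xi$ and the masses vary.

\section{Phase Transitions Between Geometric Phases}

We say that the level $K$ is {\em smooth} if $\sigma$ is bounded on the set of vacua for every $\xi$ and $m$, including those on phase boundaries. For the moment $W$ is arbitrary.

The critical set of $W$ is closed and invariant under $T_\C$. Hence $\sigma$ occurs in a vacuum if and only if $\sigma\in E_S$ and $F(\sigma)\in C_S$ for the support $S$ of some critical point. This condition on $(\sigma,\xi,m)$ is closed and invariant under positive rescaling. A vacuum with $\sigma\neq0$ at $\xi=m=0$ therefore lies on a ray of vacua. Conversely, suppose that no bound $|\sigma|\le c(|\xi|+|m|)$ holds. Then there are vacua with $|\sigma|=1$ and $(\xi,m)\to0$, and a limit point gives a vacuum with $\sigma\ne0$ at $\xi=m=0$.

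In such a vacuum let $S$ be the set of all massless fields. Then $\sigma\in\hh_S$ and $K_\sigma\sigma=F(\sigma)\in L_S$, so $K_\sigma$ is degenerate on $\hh_S$. Only finitely many $\hh_S$ and sign patterns can occur. We have shown the following.

\result{A}{A level is smooth if and only if all vacua at $\xi=m=0$ have $\sigma=0$. In that case $|\sigma|\le c(|\xi|+|m|)$ in every vacuum. The levels which are not smooth lie on finitely many hypersurfaces $\det K_\sigma|_{\hh_S}=0$.}

Next consider a single phase boundary, at $m=0$. At a general point $\xi_0$ of it there is a critical point whose support has $\xi_0\in C_S^\circ$ and $L_S=\lambda^\perp$, with $\lambda\in\Lambda$ primitive. Along $\sigma=s\lambda$ we have, for $\pm s>0$,
\begin{equation}
\lambda\cdot F=\lambda\cdot\xi+k_\pm s,\qquad
k_\pm=\lambda\cdot K\lambda\pm\tfrac12\sum_i(Q_i\cdot\lambda)|Q_i\cdot\lambda| .
\end{equation}
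For small $s$ and $\xi-\xi_0$, the condition $F\in C_S^\circ$ is just $\lambda\cdot F=0$. If $k_+$ or $k_-$ vanishes, $\sigma$ has a flat direction at $\xi_0$. Otherwise there is a vacuum with $s>0$ on the side $k_+\lambda\cdot\xi<0$, and one with $s<0$ on the side $k_-\lambda\cdot\xi>0$. So the level can lift the flat direction only by creating new vacua. For the conifold, $k_\pm=k$. The flop is smooth for $k\ne0$, as claimed in \cite{A}, but each of its phases then has $|k|$ extra states.

We now count the vacua for $W=0$, and denote the result by $I_0(T)$. The number $\chi(O_B)$ is one if the charges in $B$ are linearly independent and zero otherwise, so
\begin{equation}
I_0(T)=\sum_{B\ {\rm independent}}\nu_B .\label{I0}
\end{equation}
Neutral fields play no part in this sum and may be omitted. Put
\begin{equation}
u_i=\min(M_i,0)+t_i,\qquad \eta=\xi+\tfrac12\sum_im_iQ_i .
\end{equation}
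The conditions $t_i\geq0$ and $t_iM_i=0$ say that $(M_i,u_i)$ lies on
\begin{equation}
{\cal Y}=\{M\ge0,\ u=0\}\cup\{M=u\le0\}\cup\{M=0,\ u\ge0\}.
\end{equation}
This is the set where $\min(0,M,u)$ is attained at least twice. Since $2\min(M,0)=M-|M|$, the vacuum equations become
\begin{equation}
(M_i,u_i)\in{\cal Y},\qquad \eta+\kappa\sigma-\sum_iu_iQ_i=0 .\label{trop}
\end{equation}

We use the following theorem \cite{HS}. Give generic heights $h$ to the vertices of $n$ lattice polytopes in $\R^n$. There are finitely many vectors $v$ such that, on each polytope, the function $a\mapsto v\cdot a+h(a)$ attains its minimum at more than one vertex. Each such $v$ selects exactly two vertices of each polytope. The mixed volume MV is the sum over $v$ of the absolute determinants of the $n$ differences of selected vertices. It does not depend on $h$, and it is normalized to be one for $n$ standard simplices.

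In $\R^r\times\R^N$ consider the $N$ triangles and $r$ segments
\begin{equation}
\Delta_i={\rm conv}\{0,\ (Q_i,0),\ (0,e_i)\},\qquad
\Sigma_a={\rm conv}\Big\{0,\ \Big(\kappa_a,-\sum_iQ_i^ae_i\Big)\Big\},
\end{equation}
where $\kappa_a$ is the $a$-th row of $\kappa$. Give $(Q_i,0)$ the height $m_i$, the nonzero end of $\Sigma_a$ the height $\eta_a$, and the other vertices height zero. Any heights can be brought to this form by adding a constant on each polytope and translating $v$. With $v=(\sigma,u)$, the conditions of the theorem are exactly (\ref{trop}).

Take $(\xi,m)$ generic, and let $B$ be the set of $i$ with $t_i>0$ in a solution. For $i\notin B$ the selected difference is $(0,e_i)$ if $M_i>0$ and $(-Q_i,e_i)$ if $M_i<0$. We use these rows to eliminate the corresponding $u_i$, which leaves
\begin{equation}
\det\begin{pmatrix}\kappa-\sum_{M_i<0}Q_iQ_i^T&-Q_B\\ Q_B^T&0\end{pmatrix}.\label{border}
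\end{equation}
Here $Q_B$ has columns $Q_i$, $i\in B$. On $\hh_B$ the upper left block agrees with $K_\sigma$. Choose a basis of $\Lambda$ which ends with a basis of $\Lambda\cap\hh_B$. Then $Q_B$ is a square block of determinant $\pm d_B$ above a block of zeros. Hence (\ref{border}) has absolute value $d_B^2|\det K_\sigma|_{\hh_B}|$, which is the weight of the solution in (\ref{I0}). Thus (\ref{I0}) is the mixed volume.

We shall also need special masses. Let $m$ be arbitrary and $\xi$ generic for it, and approach $(\xi,m)$ through generic values. Near a $B$-solution, the equations $\sigma\in E_B$ and $F|_{\hh_B}=0$ are linear by (i) and nondegenerate by (ii), while (iii) is an open condition. So each $B$-solution persists uniquely, with the same weight. Conversely, the $B$-solutions along the sequence solve finitely many nondegenerate linear systems. They stay bounded, and their limit points are $B$-solutions by (iii). Each $\nu_B$ is therefore unchanged in the limit.

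\result{B}{For $W=0$, any level, any masses and generic $\xi$,
\begin{equation}
I_0(T)={\rm MV}(\Delta_1,\dots,\Delta_N,\Sigma_1,\dots,\Sigma_r).\label{mv}
\end{equation}}

For a subtorus $H\subset T$ we write $I_0(H)$ for the same mixed volume, computed with the charges and the level restricted to $H$. It equals one when $H$ is trivial.

Since every term of (\ref{I0}) is nonnegative, (B) constrains the possible targets of the membrane. Consider a toric Calabi-Yau threefold, so that $N=r+3$, $\sum Q_i=0$ and $m=0$. Suppose that in one phase $T$ acts freely on the Higgs branch and there are no vacua with $\sigma\ne0$. By Gale duality \cite{CLS} there are lattice points $v_1,\dots,v_N$ in the plane such that, for each basis $B$ of charges, $d_B$ is twice the area of the triangle $\{v_i\}_{i\notin B}$. In each phase the triangles with $\xi\in C_B^\circ$ tile the convex hull of the $v_i$. Hence the sum of $d_B$ over these bases is the same in all phases.

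In the given phase each $d_B$ is one, and the sum equals $I_0$. In any other phase $I_0\ge\sum d_B^2$. Every basis occurs in some phase, so every nondegenerate triangle on the $v_i$ has area $\frac12$. Then no three distinct points are collinear, because with a fourth point off their line they would give a triangle of area one. Put three of the points at $(0,0)$, $(1,0)$, $(0,1)$. Any other must be $(1,1)$, $(1,-1)$ or $(-1,1)$. At most one of these can occur, since any two of them form with the origin a triangle of area zero or one. The polygon is thus a unit triangle or a unit parallelogram.

\result{C}{If a smooth toric Calabi-Yau threefold is neither $\C^3$ nor the resolved conifold, its linear sigma model has vacua with $\sigma\ne0$ at every level and at every generic point of its K\"ahler cone.}

\section{Phase Transitions Between Geometric and Nongeometric Phases}

We now restore the superpotential. By (\ref{index}),
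\begin{equation}
I=I_0(T)-\sum_Sb_S\nu_S ,
\end{equation}
and we must show that the last sum is also independent of the phase.

Call a set $P$ {\em balanced} if $\sum_{i\in P}a_iQ_i=0$ for some positive integers $a_i$. Equivalently, $P$ is the support of an invariant monomial. For such a set $C_P^\circ=L_P$. Unions of balanced sets are balanced, so each $S$ has a largest balanced subset $P$. Put $B=S\setminus P$.

On fields with support $S$ the superpotential depends only on the $\phi_i$ with $i\in P$. Forgetting the other fields is a surjective homomorphism $O_S\to O_P$. Its kernel is a quotient of $(\C^*)^B$, hence a connected torus, and has dimension $|B|-\dim(L_S/L_P)$. The hypersurface $W=1$ in $O_S$ is the product of this torus with the hypersurface in $O_P$. Therefore $b_S=b_P$ if the charges in $B$ are independent modulo $L_P$, and $b_S=0$ otherwise. Conversely, if $P$ is balanced and $B$ is independent modulo $L_P$, then $P$ is the largest balanced subset of $P\cup B$. It follows that
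\begin{equation}
\sum_Sb_S\nu_S=\sum_{P\ {\rm balanced}}b_P\sum_{B\ {\rm independent\ mod}\ L_P}\nu_{P\cup B}.\label{regroup}
\end{equation}
The empty set does not contribute, since $W(0)=0$.

If $E_P$ is empty, the flavour rotation $\phi_j\to e^{ism_j}\phi_j$ acts on $O_P$ by nontrivial translations. Its closure is a torus acting freely on the hypersurface $W=1$, so $b_P=0$. We may therefore assume that there is a point $\sigma_0\in E_P$, and write $\sigma=\sigma_0+\sigma'$ with $\sigma'\in\hh_P$.

Because $C^\circ_{P\cup B}=L_P+C_B^\circ$, the condition $F(\sigma)\in C^\circ_{P\cup B}$ involves only the restriction of $F$ to $\hh_P$. The $(P\cup B)$-solutions are thus the $B$-solutions of an auxiliary model without superpotential. It has gauge group $H_P^0$, the restricted charges and level, masses $M_i(\sigma_0)$, and Fayet-Iliopoulos parameter $(\xi+K\sigma_0)|_{\hh_P}$. Its solutions inherit properties (i) to (iii).

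It remains to compare the weights. The Chern-Simons determinants are the same in the two models. Since the charges in $B$ are independent on $\hh_P$, they map $H_P^0$ onto $U(1)^B$. Hence $H_{P\cup B}$ meets every component of $H_P$, and the sequence
\begin{equation}
1\to H_{P\cup B}\cap H_P^0\to H_{P\cup B}\to\pi_0(H_P)\to1
\end{equation}
is exact. Its first term is the unbroken group of the auxiliary model. So $d_{P\cup B}$ is $d_P$ times the number of components of that group, and the inner sum in (\ref{regroup}) is $d_P^2$ times the count (\ref{I0}) for the auxiliary model. Statement (B) evaluates this count, whatever the masses $M_i(\sigma_0)$ may be.

\result{D}{For any level, any masses preserving $W$ and generic $\xi$,
\begin{equation}
I=I_0(T)-\sum_{P\ {\rm balanced}}b_P\,d_P^2\,I_0(H_P^0).\label{main}
\end{equation}
In particular, all geometric, orbifold, hybrid and Landau-Ginzburg phases of a model have the same index.}

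The superpotential enters (\ref{main}) only through the integers $b_P$, and the level only through the mixed volumes. For generic coefficients $b_P$ is itself a volume. It equals $(-1)^{n-1}n!$ times the volume of the Newton polytope of $W-1$ on the $n$-dimensional torus $O_P$ \cite{Kh}.

For the quintic $X$ there are five fields of charge $1$ and a field $p$ of charge $-5$. Here $k_c=-10$. The singular levels are thus $k=\pm10$, while $k=0$, which is singular in the treatment of \cite{A}, is smooth. Every nonempty balanced set has trivial $H_P$, and $\sum b_P=\chi(\CP^4\setminus X)=205$. Hence
\begin{equation}
I=\max(|k|,10)-190 .
\end{equation}
For $|k|<10$ the geometric phase contains $X$, with $\chi=-200$, and two Chern-Simons vacua with $10-k$ and $10+k$ states. The other phase contains only the orbifold, with index $\frac15[(-4)^5+124]=-180$. At no level is $I$ equal to $\chi(X)$.

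A stronger test is the octic model of rank two \cite{CDFKM}. The fields $\phi_1,\phi_2$ have charge $(0,1)$, the fields $\phi_3,\phi_4,\phi_5$ have charge $(1,0)$, and $\phi_6$ and $p$ have charges $(1,-2)$ and $(-4,0)$. The superpotential is
\begin{equation}
W=p\,\big[\phi_6^4(\phi_1^8+\phi_2^8)+\phi_3^4+\phi_4^4+\phi_5^4\big].
\end{equation}
There are two kinds of nonempty balanced set, both with $d_P=1$. Those of the first kind consist of $p$ and some of $\phi_3,\phi_4,\phi_5$. They leave the second $U(1)$ unbroken, and their $b_P$ add up to the Euler number $7$ of the complement of a plane quartic. Those of the second kind contain $p$, $\phi_6$ and at least one of $\phi_1,\phi_2$, and break $T$ completely. Their $b_P$ add up to $(2-8)(1-28)=162$, as one sees by fibering over $[\phi_1:\phi_2]$. By (\ref{main}) and (\ref{rank1}),
\begin{equation}
I=I_0(T)-7\big[\max(|K_{22}|,1)+3\big]-162 .\label{octic}
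\end{equation}

We check this at $K=0$ and $m=0$, where
\begin{equation}
F=\Big(\xi_1-\tfrac{13}2|\sigma_1|+\tfrac12|\sigma_1-2\sigma_2|,\ \ \xi_2+|\sigma_2|-|\sigma_1-2\sigma_2|\Big).
\end{equation}
The vacua in the K\"ahler cone $\xi_1,\xi_2>0$ are as follows. Those with $\sigma\neq0$ come in pairs $\pm\sigma$.
\begin{center}
\begin{tabular}{llccr}
location & present for & target & $|\det K_\sigma|_{\hh_S}|$ & index\\ \hline
$\sigma=0$ & all $\xi$ & octic threefold & 1 & $-168$\\
$\sigma_1=0<\sigma_2$ & all $\xi$ & plane quartic & 1 & $2\cdot(-4)$\\
$0<\sigma_1<2\sigma_2$ & all $\xi$ & point & 6 & $2\cdot6$\\
$0<2\sigma_2<\sigma_1$ & $\xi_1>6\xi_2$ & point & 19 & $2\cdot19$\\
$\sigma_2=0<\sigma_1$ & $\xi_1<6\xi_2$ & $\CP^1$ & 6 & $2\cdot12$\\
$\sigma_2<0<\sigma_1$ & $\xi_1<6\xi_2$ & point & 7 & $2\cdot7$
\end{tabular}
\end{center}
There is a wall $\xi_1=6\xi_2$ inside the K\"ahler cone, which the string does not have. On both sides the total is $-126$. Setting $W=0$ replaces $-168$ by $8$ and $-4$ by $3$, so $I_0(T)=64$, and (\ref{octic}) gives $64-28-162=-126$. In the Landau-Ginzburg phase the origin of $\C^5/\Z_8$ already has weight $64$ in $I_0$, so there are no other solutions. Summing over triples of holonomies in $\Z_8$ gives
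\begin{equation}
\tfrac18\big[(-7)^2(-3)^3+7(-3)^3+504\big]=-126,
\end{equation}
as (D) requires.

\section{The Membrane on a Circle}

From now on $W=0$. On a circle of length $\ell$, the scalar $\sigma$ and the holonomy combine into $x\in T_\C$. The exact vacua solve the Bethe equations \cite{NS,CKW}
\begin{equation}
\Pi(x)\equiv x^\kappa\prod_i\big(1-y_ix^{Q_i}\big)^{-Q_i}=q,\qquad y_ix^{Q_i}\ne1 .\label{bethe}
\end{equation}
Both sides lie in the dual torus $T^\vee_\C=\Lambda^*\otimes\C^*$. The parameters satisfy $|y_i|=e^{-\ell m_i}$ and $|q|=e^{\ell\eta}$, and signs which depend on conventions are included in $q$.

Introduce $z_i=1-y_ix^{Q_i}$ as new unknowns. The resulting $N+r$ equations have Newton polytopes $\Delta_i$ and $\Sigma_a$. Arbitrary nonzero coefficients can be brought to the form (\ref{bethe}) by rescaling the equations and the $z_i$. Bernstein's theorem \cite{B} states that the number of solutions in $(\C^*)^{r+N}$, for generic coefficients, is the mixed volume. So for generic $(q,y)$ there are $I_0(T)$ solutions, and the semiclassical count is exact at every level.

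Nonabelian gauge invariance forces $(q,y)$ to be far from generic, and solutions may then be lost to infinity or to the poles of $\Pi$. To control this, call $(\eta,m)$ {\em regular} if the set of solutions $(\sigma,u)$ of (\ref{trop}) is bounded. This means that the vacuum space is compact.

Regularity is an open condition, by a standard argument for polyhedral maps \cite{R}. The solutions $(\sigma,u,\eta,m)$ of (\ref{trop}) form a finite union of closed polyhedral cones, whose projections to $(\eta,m)$ are closed. A cone whose projection misses a given regular point misses a neighbourhood of it. Any other cone has no nonzero element over $\eta=m=0$, since its fibre over the regular point would then contain a ray. On such a cone $|(\sigma,u)|\le c|(\eta,m)|$. The solutions are therefore uniformly bounded over a ball around the regular point.

Let $\Omega$ be the set of $(q,y)$ for which $\ell^{-1}(\log|q|,-\log|y|)$ lies in the concentric open ball of half the radius. Take a solution of (\ref{bethe}) over $\Omega$, and put $\sigma=-\ell^{-1}\log|x|$ and $u_i=-\ell^{-1}\log|z_i|$. The linear equation in (\ref{trop}) then holds exactly. Among the three numbers $1$, $|y_ix^{Q_i}|$ and $|z_i|$, the two largest differ by at most a factor of two. Hence $(M_i,u_i)$ is within $O(1/\ell)$ of ${\cal Y}$, uniformly in $x$. After changing $m$, $u$ and $\eta$ by $O(1/\ell)$ we have an exact solution of (\ref{trop}). For large $\ell$ it lies over the original ball, so $\sigma$ and $u$ are bounded.

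Thus the map $(x,y)\mapsto(\Pi(x),y)$ is proper over $\Omega$. Its fibres are compact affine varieties and hence finite. A finite map between complex manifolds of equal dimension is flat. Finally, $\Omega$ is connected and contains generic points, at which the number of solutions is known.

\result{E}{Near a regular point and for large $\ell$, the Bethe equations have exactly $I_0(T)$ solutions, counted with multiplicity, for every $(q,y)\in\Omega$. The algebras of functions on the solution schemes form a vector bundle over $\Omega$.}

There are two simple sources of regular points. First, if $K$ is smooth, every point with all $m_i=1$ is regular. Indeed $\sigma$ is bounded by (A). If $t$ were unbounded, a limit of $t/|t|$ would give a nonzero relation $\sum a_iQ_i=0$, with $a_i\ge0$, among fields which are massless together. Then $0=\sum a_iM_i=\sum a_i$, which is impossible.

Second, suppose that $\det\kappa\ne0$ and that, for all $\sigma$,
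\begin{equation}
g(\sigma)\equiv\sigma\cdot K\sigma+\tfrac12\sum_i(Q_i\cdot\sigma)|Q_i\cdot\sigma|\ \ge\ 0 .\label{pos}
\end{equation}
Take $m_i=1$ and $\eta=0$, and contract (\ref{trop}) with $\sigma$. Using $\sigma\cdot\kappa\sigma=g+\sum_{Q_i\cdot\sigma<0}(Q_i\cdot\sigma)^2$, we find
\begin{equation}
0\ \ge\ g(\sigma)+\sum_it_i+\sum_{M_i<0}|Q_i\cdot\sigma| .
\end{equation}
So all $t_i$ vanish and no $M_i$ is negative. Then $u=0$, and $\kappa\sigma=0$ gives $\sigma=0$. The point is regular. For nearby parameters all vacua are close to $\sigma=0$, where every $M_i$ is positive. There is thus a single vacuum, and $I_0(T)=\det\kappa$. Since $\kappa$ is positive definite, the hypotheses pass to every subtorus $H$, and
\begin{equation}
I_0(H)=\det\kappa|_H .\label{large}
\end{equation}

\section{Nonabelian Gauge Groups}

Let $G$ be compact and connected with torsion free fundamental group, for example a product of unitary and simply connected groups. Let $T$ be a maximal torus and $\We$ the Weyl group. The $Q_i$ are now the weights of an arbitrary representation, listed with multiplicity. The masses are constant on irreducible summands, and $K$, $\eta$ and $q$ are Weyl invariant. We call such parameters invariant. For them $\Pi$ commutes with $\We$.

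The vacua are the free Weyl orbits of solutions of (\ref{bethe}) \cite{CKW,CK1}. To count them with multiplicity, let $A$ be the algebra of functions on the solution scheme, and define $I_G$ to be the dimension of its antiinvariant part:
\begin{equation}
I_G=\frac1{|\We|}\sum_{w\in\We}\det(w)\,{\rm tr}(w|A).\label{anti}
\end{equation}
A free orbit contributes its multiplicity. Any other solution is fixed by a reflection \cite{St}, so its orbit contributes nothing if the solution is simple. Thus (\ref{anti}) is the usual number of Bethe vacua whenever the discarded solutions are simple, and it does not change when solutions collide. Antiinvariants play the same role in the cohomology of quotients \cite{ES}.

We assume that {\em the model with gauge group $T$ and the same matter has an invariant regular point}. By section 5 this holds at every smooth level of that model, and also under (\ref{pos}) with $\det\kappa\ne0$. The vacuum space at the regular point may contain compact Coulomb branches. Since regularity is open, we may take all $m_i\ne0$. We first work with large $\ell$ and invariant $(q,y)\in\Omega$.

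\subsection{Traces of Weyl Group Elements}

Fix $w\in\We$. Let $\Gamma'$ be the connected component of the fixed set of $w$ in $T^\vee_\C$ which contains $q$. By (E), $w$ acts with finite order on a vector bundle over a neighbourhood of $q$ in $\Gamma'$, so its trace is constant there. We may therefore replace $q$ by a nearby general point $q'\in\Gamma'$. By Sard's theorem, the restriction of $\Pi$ to the fixed sets of $w$ is then a local isomorphism at every fixed solution.

The algebra $A$ is a sum of local algebras $A_x$, and only the fixed solutions $x$ contribute to the trace. We claim that each contributes one, even if it is multiple. This is a local form of the holomorphic Lefschetz formula \cite{AB}, and we include the argument.

In logarithmic coordinates around $x$ and $q'$ the element $w$ acts linearly. Split $\log(\Pi/q')=(f_1,f_2)$ into its fixed and moving parts. The equation $f_1=0$ defines a smooth invariant germ, whose tangent space $\mathfrak n$ is the moving part of $\ttt_\C$. For any equivariant module ${\cal M}$ of finite length on this germ,
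\begin{equation}
\sum_j(-1)^j\,{\rm tr}\big(w|{\rm Tor}_j({\cal M},\C)\big)=\det(1-w|\mathfrak n)\ {\rm tr}(w|{\cal M}).
\end{equation}
Indeed both sides are additive in ${\cal M}$, and the Koszul resolution proves the identity for one dimensional modules. Now $A_x$ is cut out by the components of $f_2$, which form a regular sequence. They span a representation isomorphic to $\mathfrak n$, because $\ttt\cong\ttt^*$. Their Koszul complex shows that the left side, for ${\cal M}=A_x$, is $\det(1-w|\mathfrak n)$. This is not zero, so ${\rm tr}(w|A_x)=1$.

We must therefore count the fixed solutions. The fixed set of $w$ in $T_\C$ is a finite union of cosets $\Gamma=c\,(T_w)_\C$, where $T_w$ is the subtorus with flux lattice $\Lambda^w$ and $c\in T$. The map $\Pi$ is defined at $c$ because $|y_i|\ne1$. The trace is the sum of the degrees of $\Pi:\Gamma\to\Gamma'$ over those $\Gamma$ which are mapped into $\Gamma'$.

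These cosets are easy to identify. The pairs $(x,y)$ with $x\in\Gamma$, $y$ invariant and $y_ix^{Q_i}\ne1$ form a connected set, which contains the points with $y=0$. At those points $\Pi(x)=x^\kappa$. The number of relevant cosets is therefore
\begin{equation}
n_w=\#\{\Gamma:\ x^\kappa\in\Gamma'\ \text{for}\ x\in\Gamma\}.
\end{equation}

To find the degree on each of them, compose $\Pi$ with the restriction map from $T^\vee_\C$ to the dual torus of $T_w$. On $\Gamma'$ the restriction is a covering of degree
\begin{equation}
\iota_w=\big[(\Lambda^w)^*:(\Lambda^*)^w\big].
\end{equation}
Up to a constant factor, the composite is the Bethe map of the model with gauge group $T_w$ and fugacities $y_ic^{Q_i}$.

That model is also at a regular point. To see this, take one of its vacua $(\sigma,t)$ and average $t$ over the orbits of $w$ on the weights, to get $\bar t$. Both $\sum\bar t_iQ_i$ and $F(\sigma)$ are invariant under $w$, and they agree on the fixed subspace of $\ttt$. They are therefore equal, and $(\sigma,\bar t)$ is a vacuum for $T$. Hence $\sigma$ and $\bar t$ are bounded, and so is $t\geq0$. By (E) the composite has degree $I_0(T_w)$. We conclude that
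\begin{equation}
{\rm tr}(w|A)=\frac{n_w}{\iota_w}\,I_0(T_w).
\end{equation}

So far $(q,y)\in\Omega$. The connected component of the invariant parameters which contains $(q,y)$ is an irreducible variety, and $\Omega$ meets it in a nonempty open set. By generic flatness the character of $A$ is constant on a dense Zariski open subset, which must meet $\Omega$. This removes the restriction to $\Omega$.

\result{F}{Let the matter be in any representation of $G$, with $W=0$, and suppose that the abelianized model has an invariant regular point. Then, for generic invariant parameters,
\begin{equation}
I_G=\frac1{|\We|}\sum_{w\in\We}\det(w)\,\frac{n_w}{\iota_w}\,I_0(T_w),\label{weyl}
\end{equation}
where $I_0(T_w)$ is the mixed volume (\ref{mv}) for the subtorus $T_w$.}

For a product of unitary groups the fixed sets are connected. Then $n_w=1$, and $\iota_w$ is the product of the cycle lengths of $w$.

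\subsection{Applications of the Formula}

Suppose first that (\ref{pos}) holds and $\det\kappa\ne0$. By (\ref{large}), each term of (\ref{weyl}) equals the corresponding term for the theory with no matter and level $\kappa$. So $I_G$ is the index of pure N=2 Chern-Simons theory at level $\kappa$. This is the formula of \cite{IS}, now with a sufficient condition for its validity. For a self-conjugate representation the sum in (\ref{pos}) cancels, and the inequality is just $K\ge0$.

As a check which includes indefinite levels, take $U(2)$ with $N_f$ flavours and $K_{ab}=k\delta_{ab}+l$, where $k>0$ and $(k+l)(k+2l)\ne0$. At $m=0$ we have $F=\xi+K\sigma$, and the level is smooth. From (\ref{I0}),
\begin{equation}
I_0(T)=k|k+2l|+2N_f|k+l|+N_f^2 .
\end{equation}
The transposition has $\iota_w=2$, and $I_0(T_w)=2|k+2l|+2N_f$ by (\ref{rank1}). Therefore
\begin{equation}
I_G=\tfrac12(k-1)|k+2l|+N_f|k+l|+\tfrac12N_f(N_f-1),
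\end{equation}
which agrees with equation (3.2) of \cite{CK2}.

Finally take $SU(3)$ at level $k\ge0$ with $n\geq1$ fundamentals and no antifundamentals. Put $a=\frac n2+k$ and $b=\frac n2-k$, which are integers. With $\sigma_1+\sigma_2+\sigma_3=0$,
\begin{equation}
g(\sigma)=a\sum_{\sigma_j>0}\sigma_j^2-b\sum_{\sigma_j<0}\sigma_j^2 .
\end{equation}
The most restrictive direction is $(1,1,-2)$, so (\ref{pos}) holds exactly when $a\ge2b$, that is, when $k\ge n/6$.

Let then $b\le a<2b$. The vacuum equations at $\xi=m=0$ read $t_j=k\sigma_j+\frac n2|\sigma_j|-\mu$, with a Lagrange multiplier $\mu$ and with $t_j$ summed over flavours. If some $\sigma_j\ne0$ then $\mu>0$, so no $\sigma_j$ vanishes and each is $\mu/a$ or $-\mu/b$. These cannot add up to zero. The level is therefore smooth, and (F) applies.

The Bethe equations for $T$ are $\gamma(x_j)=\mu q_j$ and $x_1x_2x_3=1$, where $\mu$ is now complex and $\gamma(x)=x^a/\prod_{i=1}^n(1-y_ix)$. The first three equations define a curve, and $I_0(T)$ is the degree of the function $x_1x_2x_3$ on it. The zeros of this function lie over $\mu=0$. There each $x_j$ has $a$ branches of order $\mu^{1/a}$ and $b$ branches of order $\mu^{-1/b}$. Adding the positive orders gives
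\begin{equation}
I_0(T)=a^3\cdot\frac3a+3a^2b\Big(\frac2a-\frac1b\Big)=6ab .
\end{equation}
For a transposition, $T_w$ has level $6k$, with $2n$ fields of charge $1$ and $n$ fields of charge $-2$. So $I_0(T_w)=4n$, while $n_w=1$ and $\iota_w=2$. For a three-cycle the fixed set is the centre of $SU(3)$, which $x^\kappa$ maps to $q=1$. So $n_w=3$ and $I_0(T_w)=\iota_w=1$. Equation (\ref{weyl}) gives $\frac16(6ab-6n+6)=(a-1)(b-1)$. Altogether,
\begin{equation}
I_{SU(3)}=\begin{cases}\ \big(\frac n2-1\big)^2-k^2,&0\le k\le n/6,\\[4pt]
\ \frac12\big(k+\frac n2-1\big)\big(k+\frac n2-2\big),&k\ge n/6 .\end{cases}
\end{equation}
The second line is the shifted Chern-Simons index, and the two lines agree at $k=n/6$. For $n=4$ and $k=0$ the second line, if extrapolated, would give zero. The first gives one, as expected from the confinement of $SU(N)$ with $N+1$ fundamentals \cite{Nii}.

\end{document}
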